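\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\gt}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\ff}{\mathbb F}
\newcommand{\VV}{\mathbb V}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esi}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Short proofs for centralisers in classical Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e$ be a nilpotent element of a classical Lie algebra $\g$. Yakimova proved an
explicit formula, conjectured by Panyushev, Premet and herself, for the symmetric
invariants of $\g_e$ in type $A$. We obtain it by expanding one determinant. The same
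determinant gives her theorem on the null-cone. We also give short proofs of her
results on singular linear functions and on the centre of $\g_e$, and we correct her
statement on commuting pairs.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be one of $\gt{gl}(\VV)$, $\gt{so}(\VV)$, $\gt{sp}(\VV)$, and let $\g_e$ be the
centraliser of a nilpotent element $e\in\g$. Panyushev, Premet and Yakimova \cite{ppy}
attached to each invariant polynomial $F$ on $\g$ an invariant
${}^eF\in\mathcal S(\g_e)$, namely the lowest term of $F$ on the Slodowy slice at $e$.
For the coefficients of the characteristic polynomial on $\gt{gl}(\VV)$ they conjectured
a closed formula \cite[Conjecture~4.1]{ppy}. Yakimova proved it in \cite[Section~6]{Y}.
Her paper contains several independent theorems and names none as the main one. We take
this formula as the main theorem, and then treat four of the others.

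The proof in \cite{Y} has three inputs. The first is the description in \cite{ppy} of
the monomials that can occur in ${}^eF$. The second is the theorem of Brown and Brundan
\cite{bb} that the conjectured expressions are invariant. They deduce it from the theory
of shifted Yangians, and Molev \cite{mol} later recovered it by calculations with
non-commutative determinants. The third is the injectivity of the restriction of
invariants to a certain slice, also from \cite{bb}.

After fixing a basis in Section~1, we prove the formula in Section~2 with none of these
inputs. The polynomial ${}^eF$ does not depend on the transversal slice. On a slice
made of block companion matrices, the characteristic polynomial is a determinant whose
order is the number of Jordan blocks, and its expansion is the required formula. The
degrees and the invariance come out at the same time.

These tools are classical. Slices of this shape go back to Arnold \cite{arn}; see also
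\cite{mv}. Non-commutative versions of the determinant appear in \cite{bb,mol}, and some
of its leading coefficients occur in the perturbation theory of eigenvalues \cite{mbo}.
Our observation is that they suffice to compute ${}^eF$ outright.

In Section~3 the determinant gives the null-cone theorems of \cite[Section~5]{ppy} and
\cite[Section~8]{Y} together. Section~4 proves the codimension three property in type
$A$. In these two sections the test subspaces are those of \cite{ppy,Y}; only the
verifications are shortened. Section~5 determines the centre of $\g_e$, which was studied
by Kurtzke \cite{kur} and settled in \cite[Section~2]{Y}.

Section~6 concerns Sekiguchi's assertion \cite{sek} that $\dim(\g_e\cap\g_x)=\rk\g$ for
some $x\in\g_e$. In \cite[Section~3]{Y} it is claimed that $x$ can always be taken
nilpotent. This is false for $\gt{sp}_4$. We prove Sekiguchi's assertion and give a
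sufficient condition for a nilpotent $x$ to exist. The results of \cite{Y} on mixed
commuting varieties, on generic fibres and on numbers of components are not treated here.

The ground field $\ff$ is algebraically closed. In Sections~2--4 it has characteristic
zero. Elsewhere we only exclude characteristic $2$ for $\gt{so}$ and $\gt{sp}$. Other
fields are discussed in Remark~\ref{fields}.

\section{Jordan blocks and a basis}

Let $n=\dim\VV$ and let $n_1\ge\dots\ge n_k$ be the sizes of the Jordan blocks of $e$.
Put $d_i=n_i-1$, $N_m=n_1+\dots+n_m$, $N_0=0$ and $n_{k+1}=0$. Choose generators $w_i$ of
the blocks $\VV[i]$, so that the vectors $e^sw_i$ with $0\le s\le d_i$ form a basis of
$\VV$. Let $M$ be the span of the $w_i$.

We have $\gt{gl}(\VV)_e=\bigoplus A_{ij}$, where $A_{ij}$ consists of the maps commuting
with $e$ that send $\VV[i]$ to $\VV[j]$ and kill the other blocks. The component of $x$ in
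$A_{ij}$ is written $x_{ij}$. As in \cite{Y}, we use the basis of $A_{ij}$ given by
$$
\xi_i^{j,s}\colon w_i\mapsto e^sw_j,\qquad \max(0,n_j-n_i)\le s\le d_j ,
$$
and put $\xi_i^{j,s}=0$ for all other $s$. Let $\pi_{ij}$ be the basis element with the
least $s$. It generates $A_{ij}$ over $\ff[e]$. As a map $\VV[i]\to\VV[j]$, it is
surjective if $n_i\ge n_j$ and injective if $n_i\le n_j$.

Suppose that $\g$ is defined by a form with $(u,v)=\esi(v,u)$, where $\esi=\pm1$. Let
$M_p$ be the span of the $w_i$ with $n_i=p$. By the standard normal form
\cite[Section~1]{ja}, the $w_i$ can be chosen so that the spaces $\ff[e]M_p$ are mutually
orthogonal and
$$
(e^au,e^bv)=(-1)^b\,\delta_{a+b,\,p-1}\,(u,v)_p\qquad(u,v\in M_p).
$$
Here $(\ ,\ )_p$ is a non-degenerate form on $M_p$, symmetric if $(-1)^{p-1}=\esi$ and
skew-symmetric otherwise. Its Lie algebra $\g(M_p)$ embeds in $\g_e$.

We take the $w_i$ in $M_p$ to be an orthonormal or a symplectic basis, and write $w_{i'}$
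for the vector paired with $w_i$. Thus $i'=i$ exactly when $(-1)^{d_i}=\esi$. If $i'\ne i$,
then $\g(M_p)$ contains $\pi_{ii}-\pi_{i'i'}$ and $\pi_{ii'}$. Let $x^*$ denote the adjoint
of $x$. Then $A_{ij}^*=A_{j'i'}$, and $\varphi-\varphi^*\in\g_e$ for every
$\varphi\in\gt{gl}(\VV)_e$.

\section{The formula for the symmetric invariants in type $A$}

Let $\g=\gt{gl}(\VV)$. The map $\rho\colon\g\to\g_e^*$ given by $\rho(y)(x)=\tr(yx)$ is
surjective with kernel $[\g,e]$. If $(e,h,f)$ is an $\gt{sl}_2$-triple, then $\g_f$ is a
complement to $[\g,e]$, so $\rho$ identifies $\g_f$ with $\g_e^*$. For a non-zero invariant
polynomial $F$ on $\g$, the element ${}^eF\in\mathcal S(\g_e)=\ff[\g_e^*]$ is by definition
the lowest non-zero homogeneous component of $y\mapsto F(e+y)$ on $\g_f$. Define
$\Delta_\ell$ by $\det(t-x)=\sum_\ell(-1)^\ell\Delta_\ell(x)t^{n-\ell}$.

\begin{thm}\label{main}
Let $1\le\ell\le n$, and let $m$ be determined by $N_{m-1}<\ell\le N_m$. Then
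${}^e\Delta_\ell$ has degree $m$ and equals $(-1)^{\ell-m}H_\ell$, where
$$
H_\ell=\sum_{|I|=m}\ \sum_{\sigma}\ \sum_{\sum s_i=\ell-m}
(\operatorname{sgn}\sigma)\prod_{i\in I}\xi_i^{\sigma(i),s_i}.
$$
Here $I\subset\{1,\dots,k\}$, $\sigma$ is a permutation of $I$, and $(s_i)_{i\in I}$ is a
family of non-negative integers.
\end{thm}

In \cite{ppy,Y} the last sum is over the monomials of $h$-weight $2(\ell-m)$, the $w_i$
being lowest weight vectors. This is the same condition: $\xi_i^{j,s}$ has weight
$d_i-d_j+2s$, so the monomial above has weight $2\sum s_i$.

\begin{lm}\label{slice}
The lowest non-zero homogeneous component of $y\mapsto F(e+y)$, on $\g$ or on any
complement to $[\g,e]$, is ${}^eF\circ\rho$. Moreover, ${}^eF$ is
$\mathrm{GL}(\VV)_e$-invariant.
\end{lm}

\begin{proof}
Let $P$ be the lowest component on $\g$. It is $\mathrm{GL}(\VV)_e$-invariant because $F$
is. Conjugation by $1+\tau x$ gives
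$$
F(e+\tau y)=F\bigl(e+\tau(y+[x,e])+O(\tau^2)\bigr).
$$
Comparing the coefficients of $\tau^{\deg P}$, we get $P(y)=P(y+[x,e])$. So $P$ factors
through $\rho$. Its restriction to any complement of $[\g,e]$ is therefore non-zero, and is
the lowest component there. This applies in particular to $\g_f$.
\end{proof}

To $\chi\in\g_e^*$ we attach an operator $y_\chi\colon\VV\to M$ and a $k\times k$
polynomial matrix $Y$:
$$
y_\chi(e^sw_j)=\sum_i\chi(\xi_i^{j,s})\,w_i,\qquad
Y_{ij}(t)=\sum_s\chi(\xi_i^{j,s})\,t^{d_j-s}.
$$
For $I\subset\{1,\dots,k\}$, let $Y_I$ be the corresponding principal submatrix and put
$n_I=\sum_{i\in I}n_i$.

\begin{lm}\label{det}
We have $\rho(y_\chi)=\chi$ and
$$
\det(t-e-y_\chi)=\sum_I(-1)^{|I|}\,t^{\,n-n_I}\det Y_I(t).
$$
\end{lm}

\begin{proof}
If an operator $B$ has image in $M$, then $\tr B$ and $\det(1-B)$ can be computed on $M$.
For $B=y_\chi\xi_i^{j,s}$ this gives $\tr B=\chi(\xi_i^{j,s})$, which is the first claim.
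Now work over $\ff(t)$ and take $B=y_\chi(t-e)^{-1}$. Then
$$
Bw_j=\sum_s t^{-s-1}y_\chi(e^sw_j)=t^{-n_j}\sum_iY_{ij}w_i .
$$
Hence $\det(t-e-y_\chi)=t^n\det(1-B)=t^n\det(\delta_{ij}-t^{-n_j}Y_{ij})$. Expand the last
determinant into principal minors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $[t^a]$ for the coefficient of $t^a$. By Lemma~\ref{det}, the $y_\chi$ form a
complement to $[\g,e]$, and
$$
\Delta_\ell(e+y_\chi)=\sum_I(-1)^{\ell-|I|}\,[t^{\,n_I-\ell}]\det Y_I .
$$
The summand indexed by $I$ is homogeneous of degree $|I|$ in $\chi$. It vanishes if
$|I|<m$, since then $n_I\le N_{m-1}<\ell$. For $|I|=m$, the equation
$\sum_{i\in I}(d_{\sigma(i)}-s_i)=n_I-\ell$ means $\sum s_i=\ell-m$. Thus
\begin{equation}\label{H}
\sum_{|I|=m}[t^{\,n_I-\ell}]\det Y_I=H_\ell(\chi).
\end{equation}
Finally $H_\ell\ne0$, because the monomial
$\xi_1^{1,d_1}\cdots\xi_{m-1}^{m-1,d_{m-1}}\,\xi_m^{m,\,\ell-N_{m-1}-1}$ occurs in it
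exactly once. So the lowest component is $(-1)^{\ell-m}H_\ell$, and Lemma~\ref{slice}
identifies it with ${}^e\Delta_\ell$.
\end{proof}

\section{The null-cone}

In this section $\g$ is $\gt{gl}(\VV)$, or $\gt{sp}(\VV)$ with all $n_i$ even, or
$\gt{so}(\VV)$ with all $n_i$ odd. Put $r=\rk\g$. Let $F_1,\dots,F_r$ be
$\Delta_1,\dots,\Delta_n$ in the first case, and the restrictions of
$\Delta_2,\Delta_4,\dots,\Delta_{2r}$ to $\g$ in the other two. The polynomials ${}^eF_i$
are defined as before, using the slice $e+\g_f$ in $\g$.

For $\gt{gl}(\VV)$, the map $\chi\mapsto Y$ identifies $\g_e^*$ with the matrices
satisfying $\deg Y_{ij}<\min(n_i,n_j)$. In the other two cases $\g_e^*$ is identified with
$\rho(\g)$, the space of functions on $\gt{gl}(\VV)_e$ with $\chi(x^*)=-\chi(x)$. Here
$i'=i$ for all $i$, and the normal form gives
$(\xi_i^{j,d_j-a})^*=\esi(-1)^a\xi_j^{i,d_i-a}$. So $\g_e^*$ is cut out by
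\begin{equation}\label{sym}
Y_{ij}(t)=-\esi\,Y_{ji}(-t).
\end{equation}
For $1\le m\le k$, let $U_m\subset\g_e^*$ consist of the matrices supported on the
antidiagonal $i+j=m+1$.

\begin{thm}\label{null}
There are subspaces $W_m\subset U_m$ such that $W=\bigoplus W_m$ has dimension $r$ and
${}^eF_1,\dots,{}^eF_r$ have no common zero in $W\setminus\{0\}$.
\end{thm}

\begin{proof}
Put $P_m=\prod_{i=1}^mY_{i,m+1-i}$. Set $r_m=n_m$ for $\gt{gl}(\VV)$, and
$r_m=\lfloor N_m/2\rfloor-\lfloor N_{m-1}/2\rfloor$ otherwise. Then $\sum r_m=r$. As
coordinates on $U_m$ take the coefficients of the entries. In the presence of
\eqref{sym}, keep only the entries above the diagonal, together with the even ($\gt{sp}$)
or odd ($\gt{so}$) coefficients of the diagonal entry when $m$ is odd.

We claim that if $t^{n_m}$ divides $P_m$, then at least $r_m$ coordinates vanish. Let
$o_i$ be the smaller of $n_m$ and the order of $Y_{i,m+1-i}$ at $t=0$. Then
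$\sum o_i\ge n_m$, which proves the claim for $\gt{gl}(\VV)$. Under \eqref{sym}, a pair of
off-diagonal entries has $o_i=o_{m+1-i}$ and supplies $o_i$ vanishing coordinates. The
diagonal entry supplies $\lceil o_i/2\rceil$ of them for $\gt{sp}$ and
$\lfloor o_i/2\rfloor$ for $\gt{so}$. The total is at least $(n_m-1)/2$ for $\gt{so}$ with
$m$ odd, and at least $\lceil n_m/2\rceil$ otherwise. In each case this number is $r_m$.

Choose an $r_m$-dimensional $W_m\subset U_m$ that meets every coordinate subspace of
codimension $r_m$ only in $0$. Let $0\ne\chi\in W$, and let $m$ be the largest index for
which $\chi$ has a non-zero component in $W_m$. By the claim, $t^{n_m}$ does not divide
$P_m$.

Since $Y_{ij}=0$ for $i+j>m+1$, a non-zero term of $\det Y_I$ with $|I|=m$ satisfies
$$
2\sum_{i\in I}i=\sum_{i\in I}(i+\sigma(i))\le m(m+1).
$$
This forces $I=\{1,\dots,m\}$ and $\sigma(i)=m+1-i$. By \eqref{H}, we get
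$H_\ell(\chi)=\pm[t^{N_m-\ell}]P_m$ for $N_{m-1}<\ell\le N_m$. One of these numbers is
non-zero. This proves the theorem for $\gt{gl}(\VV)$.

In the other cases, Lemma~\ref{slice} and Theorem~\ref{main} give
$$
\Delta_\ell(e+y)=\pm H_\ell(\rho(y))+\text{higher terms}\qquad(y\in\g).
$$
For odd $\ell$ the left side is zero, so $H_\ell$ vanishes on $\g_e^*$. Hence the $r$
forms $H_2,\dots,H_{2r}$ have no common zero in $W\setminus\{0\}$. As $\dim W=r$, none of
them vanishes identically on $\g_e^*$. Therefore $H_{2i}|_{\g_e^*}=\pm{}^eF_i$.
\end{proof}

\begin{cl}\label{reg}
The zero set of ${}^eF_1,\dots,{}^eF_r$ has pure codimension $r$. These polynomials form a
regular sequence, and in particular are algebraically independent.
\end{cl}

\begin{proof}
The zero set is a cone defined by $r$ equations, and it meets $W$ only in $0$.
\end{proof}

The null-cone, the zero set of all homogeneous invariants of positive degree, lies in this
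set. It is also a fibre of a morphism given by finitely many invariants. The image of such
a morphism has dimension at most the index of $\g_e$, which equals $r$ by \cite{fan}. So
the null-cone has pure codimension $r$ as well.

\section{Singular linear functions in type $A$}

The index $\ind\g_e$ is the least dimension of a coadjoint stabiliser. A point of $\g_e^*$
is \emph{regular} if its stabiliser has this dimension, and \emph{singular} otherwise.

\begin{thm}
For $\g=\gt{gl}(\VV)$, the singular points form a set of codimension at least $3$ in
$\g_e^*$.
\end{thm}

\begin{proof}
If $k=1$, then $\g_e$ is abelian and the set is empty. Let $k\ge2$. The differentials of
invariants at a point lie in its stabiliser, so $\ind\g_e\ge n$ by Corollary~\ref{reg}.

Let $\lambda_{ij}(x)$ be the coefficient of $\xi_i^{j,d_j}$ in $x$. Note that
$\psi\in A_{ij}$ is zero if $\lambda_{ij}(e^s\psi)=0$ for all $s\ge0$. Fix distinct
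non-zero scalars $a_i$, and put
$$
\alpha=\sum a_i\lambda_{ii},\qquad \beta=\sum\lambda_{i+1,i},\qquad
\gamma=\sum\lambda_{i,i+1}.
$$
We show that these three points have stabilisers of dimension at most $n$.

Let $x$ stabilise $\alpha$, and suppose that $x_{ji}\ne0$ with $i\ne j$. Choose $s$ with
$e^sx_{ji}=c\,\xi_j^{i,d_i}$ and $c\ne0$. Then $\alpha([x,e^s\pi_{ij}])$ equals $ca_i$,
$c(a_i-a_j)$ or $-ca_j$, according as $n_i>n_j$, $n_i=n_j$ or $n_i<n_j$. This is a
contradiction. So $x$ lies in $\bigoplus A_{ii}$, which has dimension $n$.

Let $x$ stabilise $\gamma$. Reading terms with an index $0$ or $k+1$ as zero, we have
$$
0=\gamma([x,e^s\pi_{ij}])=\lambda_{i,i+1}(e^sx_{j,i+1}\pi_{ij})
-\lambda_{j-1,j}(e^s\pi_{ij}x_{j-1,i})\qquad(s\ge0).
$$
Hence $x_{j,i+1}\pi_{ij}=0$ if and only if $\pi_{ij}x_{j-1,i}=0$. For $j\le i$ the map
$\pi_{ij}$ is injective, so $x_{j,i+1}=0$ implies $x_{j-1,i}=0$. Descending from $i=k$, we
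get $x_{ab}=0$ for all $a<b$. For $j\ge i$ it is surjective, so $x_{j-1,i}=0$ implies
$x_{j,i+1}=0$. Thus $x=0$ as soon as all $x_{a1}$ vanish. The stabiliser embeds in
$\bigoplus_aA_{a1}$, which has dimension $n$.

Transposition with respect to the symmetric form
$\langle e^aw_i,e^bw_j\rangle=\delta_{ij}\delta_{a+b,d_i}$ fixes $e$ and exchanges
$\xi_i^{j,d_j-a}$ with $\xi_j^{i,d_i-a}$. This anti-automorphism of $\g_e$ exchanges
$\beta$ and $\gamma$. So all three points are regular.

Rescaling the blocks $\VV[i]$ conjugates $a\alpha+b\beta+c\gamma$ to
$a\alpha+z^{-1}b\beta+zc\gamma$ for any $z\ne0$. The singular set is a closed invariant
cone. If it contained $a\alpha+b\beta+c\gamma\ne0$, it would contain $\gamma$ (if
$c\ne0$), $\beta$ (if $b\ne0$) or $\alpha$ (if $b=c=0$). So it meets the three-dimensional
space spanned by $\alpha,\beta,\gamma$ at most in $0$.
\end{proof}

\section{The centre}

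Now $e$ is any nilpotent element of $\g=\gt{gl}(\VV)$, $\gt{so}(\VV)$ or $\gt{sp}(\VV)$.

\begin{thm}\label{centre}
The centre of $\g_e$ is $\g\cap\ff[e]$, with one exception. If $\g=\gt{so}(\VV)$, the
sizes $n_1,n_2$ are odd and $n_2>n_3$, then it is $(\g\cap\ff[e])\oplus\ff z_0$, where
$z_0=\xi_1^{2,d_2}-\xi_2^{1,d_1}$.
\end{thm}

\begin{proof}
Clearly $\g\cap\ff[e]$ is central. Let $z$ be a central element.

{\bf (1)} Suppose that $z$ preserves every block. This is automatic in $\gt{gl}(\VV)$,
where $z$ commutes with the projections $\pi_{ii}$. On $\VV[1]$ it acts as a polynomial
$p(e)$. For each $j\ne1$ there is $x\in\g_e$ with $x_{1j}=\pi_{1j}$: take $\pi_{1j}$ if
$\g=\gt{gl}(\VV)$ or $j=1'$, and $\pi_{1j}-\pi_{1j}^*$ otherwise. The block-diagonal
operator $z-p(e)$ commutes with $x$, hence with $\pi_{1j}$. It kills $\VV[1]$, so it kills
$\pi_{1j}\VV[1]=\VV[j]$. Thus $z=p(e)$.

{\bf (2)} Let $\g$ be orthogonal or symplectic. If $i\ne i'$, then $z$ commutes with
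$\pi_{ii}-\pi_{i'i'}$, so $z_{ij}=z_{ji}=0$ for $j\ne i$. If $i=i'$, the change of sign on
$\VV[i]$ is an isometry commuting with $e$, and induces an automorphism $\theta_i$ of
$\g_e$. For $i<j$ with $i=i'$ and $j=j'$, the element
$z_{ij}+z_{ji}=\frac14(1-\theta_i)(1-\theta_j)z$ is therefore central. By (1), it remains
to find the central elements of the form $z=\psi-\psi^*$ with $0\ne\psi\in A_{ij}$, for
such $i$ and $j$.

Suppose that $n_l\ge n_j$ for some $l\notin\{i,j\}$. On $\VV[i]$ the commutator
$[\pi_{jl}-\pi_{jl}^*,z]$ equals $\pi_{jl}\psi$, which is non-zero because $\pi_{jl}$ is
injective. Hence $(i,j)=(1,2)$ and $n_2>n_3$.

Put $\pi=\pi_{12}$, write $\psi=p(e)\pi$, and let $\varphi=q(e)\pi$. On $\VV[1]$ we have
$$
0=[\varphi-\varphi^*,z]=\pi^*\bigl(p(-e)q(e)-q(-e)p(e)\bigr)\pi .
$$
As $\pi$ maps onto $\VV[2]$ and $\pi^*$ is injective on $\VV[2]$, this gives
$p(-t)q(t)\equiv q(-t)p(t)$ modulo $t^{n_2}$. The choices $q=1$ and $q=t$ show that $p$ is
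even and $tp\equiv0$ modulo $t^{n_2}$. So $\psi$ is a multiple of $\xi_1^{2,d_2}$ and $d_2$
is even. Since $1'=1$ and $2'=2$, we get $\esi=1$ and $d_1$ even. This is the exceptional
case, and $z\in\ff z_0$.

{\bf (3)} In the exceptional case put $u_i=e^{d_i}w_i$. Then
$z_0v=(v,u_1)u_2-(v,u_2)u_1$, that is, $z_0=u_1\wedge u_2$ in
$\gt{so}(\VV)\cong\Lambda^2\VV$. Every $x\in\g_e$ preserves the plane
$\langle u_1,u_2\rangle=\operatorname{Ker}e\cap\operatorname{Im}e^{d_2}$, so it multiplies
$z_0$ by its trace on that plane. For $i=1,2$ the skew-adjoint block $x_{ii}$ is an odd
polynomial in $e$, and so kills $u_i$. The trace is therefore zero, and $z_0$ is central.
\end{proof}

\section{Commuting pairs}

Put $\g_{(e,x)}=\g_e\cap\g_x$. The following example shows that the word ``nilpotent''
cannot be kept in the theorem of \cite[Section~3]{Y}.

\begin{ex}
Let $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\in\gt{sp}_4$, written in
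$2\times2$ blocks. Then $\g_e$ consists of the matrices
$x=\left(\begin{smallmatrix}A&B\\0&A\end{smallmatrix}\right)$ with $A$ skew-symmetric and
$B$ symmetric. A non-zero skew-symmetric $2\times2$ matrix is invertible, so $x$ is
nilpotent only if $A=0$. The elements with $A=0$ form an abelian subalgebra of dimension
$3$. Hence $\dim\g_{(e,x)}\ge3>\rk\g$ for every nilpotent $x\in\g_e$.
\end{ex}

The next proof keeps two ideas from \cite[Section~3]{Y}, a cyclic vector (see also
\cite{gin}) and the parity of monomials. Working on $\VV/e\VV$ removes the need for a
degeneration argument.

\begin{thm}\label{pairs}
Let $e$ be a nilpotent element of $\g=\gt{gl}(\VV)$, $\gt{so}(\VV)$ or $\gt{sp}(\VV)$. Then
$\dim\g_{(e,x)}=\rk\g$ for some $x\in\g_e$. One can take $x$ nilpotent if
$\g=\gt{gl}(\VV)$, or if every non-zero $M_p$ with a symmetric form has odd dimension.
\end{thm}

\begin{proof}
{\bf (1)} We construct $x\in\g_e$ having a cyclic vector on $\VV/e\VV\cong M$. For
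$\gt{gl}(\VV)$ take $x=\sum\pi_{i,i+1}$, which is nilpotent.

Otherwise choose $x_p\in\g(M_p)$ with a cyclic vector $v_p\in M_p$. An element with
distinct eigenvalues will do. So will a single nilpotent Jordan block, which exists unless
$M_p$ is orthogonal of even dimension. List the bases $v_p,x_pv_p,x_p^2v_p,\dots$ of the
non-zero $M_p$ in order of decreasing $p$. Let $\varphi\in\gt{gl}(\VV)_e$ send the last
vector of each basis to the first vector of the next, if there is one, and kill the other
vectors of the list.

The adjoint $\varphi^*$ commutes with $e$ and maps blocks into strictly larger blocks, so
its image lies in $e\VV$. Put $x=\sum x_p+\varphi-\varphi^*$. On $\VV/e\VV$ it sends each
vector of the list to the next one, modulo the span of the vectors listed so far. So the
first vector is cyclic. If all $x_p$ are nilpotent, then $x$ is nilpotent on $\VV/e\VV$,
hence on $\VV$.

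{\bf (2)} Let $x\in\g_e$ be any element with a cyclic vector $w+e\VV$ on $\VV/e\VV$, and
put $C=\ff[e,x]$. Each $e^a\VV/e^{a+1}\VV$ is a cyclic $\ff[x]$-module, generated by
$e^aw$, of dimension $\#\{i\mid n_i>a\}$. Hence the vectors $e^ax^{i-1}w$ with
$1\le i\le k$ and $0\le a<n_i$ form a basis of $\VV$. An operator commuting with $C$ is
determined by its value on $w$. So the commutant of $C$ is $C$ itself, with basis
$\{e^ax^{i-1}\}$. For $\gt{gl}(\VV)$ we get $\dim\g_{(e,x)}=n$.

In the other cases $(e^ax^{i-1})^*=(-1)^{a+i-1}e^ax^{i-1}$, so $\g_{(e,x)}$ is spanned by
the basis monomials of odd degree. The even monomials outnumber the odd ones by
$\sum_{n_i\text{ odd}}(-1)^{i-1}$. For $\gt{sp}(\VV)$ odd sizes have even multiplicity, so
this sum is $0$. For $\gt{so}(\VV)$ even sizes have even multiplicity, so its terms are
$1,-1,1,\dots$ and the sum is $0$ or $1$. Thus
$\dim\g_{(e,x)}=\lfloor n/2\rfloor=\rk\g$.
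\end{proof}

\begin{rmk}\label{fields}
Centres commute with extension of scalars, so Theorem~\ref{centre} determines the centre
over any field, of characteristic other than $2$ for $\gt{so}$ and $\gt{sp}$. Having a
cyclic vector on $\VV/e\VV$ is an open condition on $x\in\g_e$, so the first assertion of
Theorem~\ref{pairs} holds over any such infinite field. If the characteristic does not
divide $n$, both theorems pass from $\gt{gl}(\VV)$ to $\gt{sl}(\VV)$ by splitting off the
scalars.
\end{rmk}

\end{document}
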